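\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dy}{\mathbb{D}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Tail}{Tail}

\title[A short proof of nonlocal $L^q$ estimates]
{A short proof of the $L^{q}$ estimates for nonlocal $p$-Laplacian type
equations with BMO kernel coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $W^{s+\sigma,q}$ estimates of Byun and Kim for
fractional $p$-Laplacian type equations with divergence data and a kernel
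coefficient of small mean oscillation at the diagonal. One blow-up argument
bounds the oscillation of a solution around each point, and the estimates follow
by integrating this bound. We also prove the Liouville theorem that the blow-up
requires, so that no regularity result for nonlocal equations is assumed. The
proof includes the case $q=p$, and its smallness condition on the coefficient is
independent of $q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and main results}
This paper concerns the interior regularity of solutions to
\begin{equation}\label{eq}
(-\Delta_p)^s_A u=(-\Delta_p)^{\frac sp}f\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open, $0<s<1$ and $2\le p<\infty$. With
$J(a)=|a|^{p-2}a$, the operators are given by
\[
(-\Delta_p)^t_A g(x)=\mathrm{p.v.}\int_{\R^n}A(x,y)\,
\frac{J(g(x)-g(y))}{|x-y|^{n+tp}}\,dy,
\]
and the subscript is dropped when $A\equiv1$. Throughout, the coefficient $A$ is
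measurable and symmetric, and $\Lambda^{-1}\le A\le\Lambda$ for some
$\Lambda\ge1$.

The local model for \eqref{eq} is
$\operatorname{div}(a|Dw|^{p-2}Dw)=\operatorname{div}(|F|^{p-2}F)$. For this
equation, $F\in L^q_{\loc}$ implies $Dw\in L^q_{\loc}$ for $q>p$, provided that
$a$ has small mean oscillation; see \cite{Iw,KZ}. In the nonlocal setting one
also gains differentiability. Byun and Kim \cite{BK} proved that
\begin{equation}\label{impl}
f\in W^{\sigma,q}_{\loc}(\Omega)\ \Longrightarrow\
u\in W^{s+\sigma,q}_{\loc}(\Omega)
\qquad\text{for } q>p \text{ and } 0<\sigma<\min\Big\{\frac s{p-1},1-s\Big\},
\end{equation}
if $A$ has small mean oscillation at the diagonal. Our aim is to give a short and
self-contained proof of their theorem.

We recall some related results. Linear equations were treated by Mengesha,
Schikorra and Yeepo \cite{MSY} for H\"older continuous coefficients, and by Nowak
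\cite{No} for VMO coefficients. Li, Wang and Zhou \cite{LWZ} study a borderline
version of \eqref{impl} for $p=2$ in Bessel potential spaces. For non-divergence
data, Diening and Nowak \cite{DN} obtained Calder\'on--Zygmund estimates for
$p\ge2$ from pointwise bounds on fractional sharp maximal functions. Sen and Sk
\cite{SS} extended these to $1<p<2$.

To state the theorem, we write
\[
d_tg(x,y)=\frac{g(x)-g(y)}{|x-y|^t},\qquad d\mu=\frac{dx\,dy}{|x-y|^n},
\]
\[
\Tail_{t,p}(g;B_r(x_0))=\left(r^{tp}\int_{\R^n\setminus B_r(x_0)}
\frac{|g(y)|^{p-1}}{|y-x_0|^{n+tp}}\,dy\right)^{\frac1{p-1}}.
\]
The space $L^{p-1}_t(\R^n)$ consists of those $g$ for which
$\int_{\R^n}|g(y)|^{p-1}(1+|y|)^{-n-t}\,dy<\infty$. The space $W^{s,p}_c(\Omega)$
consists of the functions in $W^{s,p}(\R^n)$ with compact support in $\Omega$.
The mean of $g$ over $B$ is denoted by $(g)_B$.

\begin{defn}
Let $f\in L^{p-1}_s(\R^n)$ with $d_0f\in L^p_{\loc}(\Omega\times\Omega;\mu)$. A
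function $u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\R^n)$ is a \emph{weak
solution} to \eqref{eq} if
\begin{equation}\label{weak}
\iint_{\R^{2n}}A\,J(d_su)\,d_s\phi\,d\mu=\iint_{\R^{2n}}J(d_0f)\,d_s\phi\,d\mu
\qquad\text{for all }\phi\in W^{s,p}_c(\Omega).
\end{equation}
\end{defn}

\begin{defn}
The coefficient $A$ is \emph{$(\delta,R)$-vanishing at $x_0$} if
\[
\sup_{0<\rho\le R}\fint_{B_\rho(x_0)}\fint_{B_\rho(x_0)}
\big|A-(A)_{B_\rho(x_0)\times B_\rho(x_0)}\big|\,dx\,dy\le\delta .
\]
\end{defn}

\begin{thm}\label{main}
Let $p\le q<\infty$, $0<\sigma<\min\{\frac s{p-1},1-s\}$ and $R>0$. There is
$\delta=\delta(n,s,p,\Lambda,\sigma)>0$ with the following property. Suppose that
$A$ is $(\delta,R)$-vanishing at every point of $\Omega$, and that
$f\in L^{p-1}_s(\R^n)$ satisfies
$d_0f\in L^q_{\loc}\big(\Omega\times\Omega;\frac{dx\,dy}{|x-y|^{n+\sigma q}}\big)$.
Then $d_su\in L^q_{\loc}\big(\Omega\times\Omega;\frac{dx\,dy}{|x-y|^{n+\sigma q}}\big)$
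for every weak solution $u$ to \eqref{eq}. Moreover, if $0<r\le R$ and
$B=B_{2r}(x_0)\Subset\Omega$, then
\begin{equation}\label{goal}
\begin{aligned}
&\left(\fint_{B_r(x_0)}\int_{B_r(x_0)}|d_su|^q
\frac{dx\,dy}{|x-y|^{n+\sigma q}}\right)^{\frac1q}\\
&\quad\le c\left(\fint_B\int_B\Big|\frac{d_su}{(2r)^\sigma}\Big|^p
\frac{dx\,dy}{|x-y|^n}\right)^{\frac1p}
+c\Tail_{s,p}\Big(\frac{u-(u)_B}{(2r)^{s+\sigma}};B\Big)\\
&\qquad+c\left(\fint_B\int_B|d_0f|^q
\frac{dx\,dy}{|x-y|^{n+\sigma q}}\right)^{\frac1q}
+c\Tail_{\frac sp,p}\Big(\frac{f-(f)_B}{(2r)^{\sigma}};B\Big)
\end{aligned}
\end{equation}
with $c=c(n,s,p,\Lambda,q,\sigma)$.
\end{thm}

\begin{rmk}
The main theorem of \cite{BK} is this statement for $q>p$, with $\delta$ allowed
to depend on $q$. The hypothesis on $A$ is called there ``$(\delta,R)$-vanishing
only at the diagonal''. A threshold independent of $q$ was obtained for
non-divergence data in \cite{DN}.
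\end{rmk}

\subsection{The method and its sources}
The proof in \cite{BK} compares $u$ with the solutions of two Dirichlet problems,
using a self-improving property and a H\"older estimate for frozen coefficients.
It then covers level sets in $\R^{2n}$ by diagonal balls and off-diagonal cubes,
following \cite{KMS1}, and runs two bootstrap arguments, in $q$ and in $\sigma$.
Two observations allow us to dispense with these steps.

First, if $u_j\to u$ almost everywhere, then also $d_su_j\to d_su$ almost
everywhere. An energy bound is therefore enough to pass to the limit in
\eqref{weak}, even when the coefficients converge only in $L^1_{\loc}$. This
reduces the decay of the oscillation of $u$ at a point to a Liouville theorem.
Second, the $W^{s+\sigma,q}$ seminorm is controlled by an $L^q$ norm of the
oscillation over centres and radii. A decay estimate at each centre can thus be
integrated directly, for all $q$ and $\sigma$ in one step.

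The individual tools have known origins. The closest earlier work is \cite{DN},
from which we take the idea of estimating the nonlocal excess of \cite{KMS2} at
each point. There the estimate comes from comparison problems. The reduction to a
Liouville theorem is the method of Simon \cite{Si}, used for nonlocal equations by
Serra \cite{Se} and, in divergence form, by Fall \cite{Fa}. Our Liouville theorem
is a consequence of the H\"older theory of Brasco, Lindgren and Schikorra
\cite{BLS}. We prove it directly with their test functions, which are powers of
finite differences; see also \cite{BDLMS}. The description of Besov spaces by mean
oscillations is classical \cite{Do}, and the majorant $\omega$ in
Section~\ref{sec5} is modelled on Tao's frequency envelopes \cite{Ta}.

The only results we quote are two standard embeddings: the compactness of
$W^{s,p}(B)\subset L^p(B)$ for a ball $B$ \cite[Theorem 7.1]{DPV}, and
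Nikol'skii's embedding, which is stated in Section~\ref{sec3}.

\subsection{Plan of the paper}
Section~\ref{sec2} contains the notation and the energy estimate. The Liouville
theorem is proved in Section~\ref{sec3} and the decay estimate in
Section~\ref{sec4}. Section~\ref{sec5} completes the proof of Theorem~\ref{main}.

\section{Preliminaries and notation}\label{sec2}

The letter $c$ denotes a constant that depends only on $n,s,p,\Lambda$ and on the
exponents in the statement being proved. We write $B_r=B_r(0)$,
$\Dy=\{1,2,4,\dots\}$ and $\tau_hg=g(\cdot+h)-g$, and we put
\[
\beta_*=\min\Big\{1,\frac{sp}{p-1}\Big\}>s .
\]

For a ball $B$, define
\[
N(g;B)=\Big(\fint_B|g|^p\,dx\Big)^{\frac1p}+\Tail_{s,p}(g;B),\qquad
E(g;B)=N(g-(g)_B;B).
\]
Since $p\ge2$, $N(\cdot\,;B)$ is a norm, and $N(1;B)$ does not depend on $B$.
Hence $E(g;B)\le cN(g-b;B)$ for every $b\in\R$. Taking $b=(g)_{B_r}$ and
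splitting the tail at $\partial B_r$, we obtain
\begin{equation}\label{comp}
E(g;B_\rho(x))\le c\,(r/\rho)^nE(g;B_r)
\qquad\text{if }B_\rho(x)\subset B_r\text{ and }|x|\le r/2 .
\end{equation}
We also have
\begin{equation}\label{means}
|(g)_{B'}-(g)_B|\le2^nE(g;B)
\qquad\text{if }B'\subset B\text{ are balls with }|B|\le2^n|B'|.
\end{equation}

The size of the datum at scale $\rho$ is measured by
\[
F_\rho(y)=\left(\int_{|z|<2\rho}|\tau_zf(y)|^p\frac{dz}{|z|^n}\right)^{\frac1p}
+\left(\int_{|z|\ge2\rho}|\tau_zf(y)|^{p-1}\Big(\frac\rho{|z|}\Big)^s
\frac{dz}{|z|^n}\right)^{\frac1{p-1}}
\]
and by its mean
\[
D(f;B_\rho(x))=\Big(\fint_{B_\rho(x)}F_\rho^p\,dy\Big)^{\frac1p}.
\]
Let $u$ solve \eqref{eq}, and let $\rho,\lambda>0$ and $b,b'\in\R$. Then
\begin{equation}\label{scale}
\tilde u=\frac{u(x_0+\rho\,\cdot)-b}\lambda,\qquad
\tilde f=\frac{\rho^s(f(x_0+\rho\,\cdot)-b')}\lambda,\qquad
\tilde A=A(x_0+\rho\,\cdot,x_0+\rho\,\cdot)
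\end{equation}
satisfy \eqref{eq} in $(\Omega-x_0)/\rho$. Moreover,
$E(\tilde u;B_T)=\lambda^{-1}E(u;B_{\rho T}(x_0))$ and
$D(\tilde f;B_T)=\rho^s\lambda^{-1}D(f;B_{\rho T}(x_0))$.

\begin{lem}\label{data}
For a ball $B$ and $\phi\in W^{s,p}_c(B)$,
\[
\iint_{\R^{2n}}|d_0f|^{p-1}|d_s\phi|\,d\mu
\le c\,|B|^{\frac{p-1}p}D(f;B)^{p-1}[\phi]_{W^{s,p}(\R^n)} .
\]
\end{lem}

\begin{proof}
Let $\rho$ be the radius of $B$. By symmetry, the left-hand side is at most
\[
2\int_B\int_{\R^n}|\tau_zf(y)|^{p-1}|\tau_z\phi(y)|\,\frac{dz\,dy}{|z|^{n+s}} .
\]
By H\"older's inequality, the region $|z|<2\rho$ contributes at most
$2\|F_\rho\|_{L^p(B)}^{p-1}[\phi]_{W^{s,p}(\R^n)}$. If $|z|\ge2\rho$ and
$y\in B$, then $\tau_z\phi(y)=-\phi(y)$. So this region contributes at most
$2\|F_\rho\|_{L^p(B)}^{p-1}\rho^{-s}\|\phi\|_{L^p(B)}$. Integrating
$|\tau_z\phi(y)|^p|z|^{-n-sp}$ over the same region shows that
$\rho^{-s}\|\phi\|_{L^p(B)}\le c[\phi]_{W^{s,p}(\R^n)}$.
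\end{proof}

The next lemma is the usual Caccioppoli inequality (compare \cite{DKP}), with the
datum included.

\begin{lem}\label{cacc}
If $u$ is a weak solution to \eqref{eq} and $B_{2r}\Subset\Omega$, then
\[
[u]_{W^{s,p}(B_r)}\le c\,r^{\frac np}\big(r^{-s}E(u;B_{2r})+D(f;B_{2r})\big).
\]
\end{lem}

\begin{proof}
By \eqref{scale}, we may take $r=1$ and $(u)_{B_2}=0$. Write $E=E(u;B_2)$ and
$D=D(f;B_2)$. Choose $\eta\in C_c^\infty(B_{3/2})$ with $0\le\eta\le1$ and
$\eta=1$ on $B_1$, and set
\[
\phi=\eta^pu,\qquad \bar\eta(x,y)=\max\{\eta(x),\eta(y)\},\qquad
X=\|\bar\eta\,d_su\|_{L^p(B_2\times B_2;\mu)} .
\]
The mean value theorem gives
\[
|d_s\phi-\bar\eta^p\,d_su|\le p\,\bar\eta^{p-1}Y,\qquad\text{where }
Y=|d_s\eta|\,(|u(x)|+|u(y)|).
\]
Since $\eta$ is Lipschitz, $\|Y\|_{L^p(B_2\times B_2;\mu)}\le cE$. It follows that
$B_2\times B_2$ contributes at least $\Lambda^{-1}X^p-cX^{p-1}E$ to the left-hand
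side of \eqref{weak}. The rest of that integral is bounded in absolute value by
\[
c\int_{B_{3/2}}|u(x)|\int_{\R^n\setminus B_2}
\frac{|u(x)|^{p-1}+|u(y)|^{p-1}}{|y|^{n+sp}}\,dy\,dx\le cE^p .
\]
The same splitting gives $[\phi]_{W^{s,p}(\R^n)}\le c(X+E)$. Therefore
\eqref{weak} and Lemma~\ref{data} imply
\[
X^p\le cX^{p-1}E+cE^p+cD^{p-1}(X+E).
\]
By Young's inequality, $[u]_{W^{s,p}(B_1)}\le X\le c(E+D)$.
\end{proof}

\section{A Liouville theorem}\label{sec3}

This section deals only with the case $A\equiv1$, $f\equiv0$. A reader who accepts
local boundedness and the H\"older estimate of \cite[Theorem 1.4]{BLS} obtains the
following lemma by applying them on large balls, and may go on to
Section~\ref{sec4}.

\begin{lem}\label{liouville}
Let $s<\beta<\beta_*$, and let $v$ be a weak solution to $(-\Delta_p)^sv=0$ in
$\R^n$ with $\sup_{T\in\Dy}T^{-\beta}N(v;B_T)<\infty$. Then $v$ is constant.
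\end{lem}

\begin{proof}
The functions $v_T=T^{-\beta}v(T\,\cdot)$, $T\in\Dy$, solve the same equation and
satisfy the same growth bound. By Lemma~\ref{cacc}, they are bounded in
$L^{p-1}_{sp}(\R^n)$ and in $W^{s,p}(B)$ for every ball $B$. In this proof, $C$ may
depend on $v$, on the exponents and on the balls involved, but not on $T$, $h$ or
the truncation level $L$ used below. For $0<\alpha<1$ and $p\le m<\infty$, we say
that $P(\alpha,m)$ holds if, for every ball $B$,
\[
\|v_T\|_{L^m(B)}\le C\quad\text{and}\quad
\|\tau_hv_T\|_{L^m(B)}\le C|h|^\alpha\qquad(T\in\Dy,\ |h|\le1).
\]

\smallskip\noindent\textbf{Step 1. Three facts about differences.}

(a) For any measurable $w$, $S>0$ and $|h|\le1$,
\begin{equation}\label{aver}
\|\tau_hw\|_{L^m(B_S)}^m\le C|h|^{sp}\int_{B_{S+1}}\int_{B_{S+1}}
\frac{|w(x)-w(y)|^m}{|x-y|^{n+sp}}\,dx\,dy .
\end{equation}
To see this, average
$|\tau_hw(x)|^m\le2^{m}(|w(x+h)-w(y)|^m+|w(x)-w(y)|^m)$ over $y\in B_{|h|}(x)$,
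note that $y$ is within $2|h|$ of both $x$ and $x+h$, and integrate in $x$. In
particular, $P(s,p)$ holds.

(b) To verify $P(\alpha,m)$, we may replace $\tau_h$ by $\tau_h^2$. Indeed,
iterating $\tau_h=\frac12\tau_{2h}-\frac12\tau_h^2$ gives
\[
\tau_h=2^{-l}\tau_{2^lh}-\sum_{i=0}^{l-1}2^{-i-1}\tau_{2^ih}^2 .
\]
Choose $l$ with $\frac12<2^l|h|\le1$. In $L^m(B)$, the first term applied to $v_T$
is at most $C|h|$, and the sum is at most
$C|h|^\alpha\sum_i2^{-i(1-\alpha)}\le C|h|^\alpha$.

(c) Nikol'skii's embedding \cite[Sections 2.5.12 and 2.7.1]{Tr} states that
$B^\alpha_{m,\infty}(\R^n)\subset B^{s}_{m',\infty}(\R^n)$ continuously if
$s<\alpha<1$ and $0\le\frac1m-\frac1{m'}\le\frac{\alpha-s}n$. Here
$B^\alpha_{m,\infty}$ has the norm
$\|g\|_{L^m}+\sup_{0<|h|\le1}|h|^{-\alpha}\|\tau_hg\|_{L^m}$. Applying this to
$v_T$ times a cut-off function, we see that $P(\alpha,m)$ implies $P(s,m')$ for
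such finite $m'$.

\smallskip\noindent\textbf{Step 2. Gain of differentiability.}
Assume $P(\alpha,m)$ with $\alpha\ge s$. We claim that, for every $S>0$,
\begin{equation}\label{gain}
\|\tau_h^2v_T\|_{L^m(B_S)}\le C|h|^{\alpha+\frac{sp-\alpha(p-1)}m}
\qquad(T\in\Dy,\ |h|\le1).
\end{equation}
Write $V=v_T$ and $w=\tau_hV$, and define
\[
g(x)=\int_{\R^n}|\tau_zV(x)|^{p-1}\frac{\min\{1,|z|\}}{|z|^{n+sp}}\,dz .
\]
For every ball $B$ we have
\begin{equation}\label{gbound}
\|g\|_{L^{m/(p-1)}(B)}\le C .
\end{equation}
Indeed, by Minkowski's inequality and $P(s,m)$, the region $|z|\le1$ contributes
at most $C\int_{|z|\le1}|z|^{1-s-n}\,dz$. The region $|z|>1$ contributes at most
$C(|V(x)|^{p-1}+1)$ at each $x\in B$, because $V$ is bounded in $L^{p-1}_{sp}$.

Choose $\eta\in C_c^\infty(B_{S+2})$ with $0\le\eta\le1$ and $\eta=1$ on
$B_{S+1}$. For $L>0$, the function $G(a)=\min\{|a|,L\}^{m-p}a$ is Lipschitz and
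increasing. We test the equations for $V(\cdot+h)$ and $V$ with $\phi=\eta\,G(w)$
and subtract, to obtain
\[
\iint_{\R^{2n}}H\,d_0\phi\,\frac{dx\,dy}{|x-y|^{n+sp}}=0,\qquad
H=J\big(d_0V(\cdot+h)\big)-J(d_0V).
\]
Into this we insert the identity
\[
d_0\phi=\min\{\eta(x),\eta(y)\}\,d_0G(w)
+(\eta(x)-\eta(y))_+G(w(x))-(\eta(y)-\eta(x))_+G(w(y)).
\]
Note that $(\eta(x)-\eta(y))_+$ is at most $C\min\{1,|x-y|\}$ and vanishes for
$x\notin B_{S+2}$. Using the symmetry of $|H|$, H\"older's inequality and
\eqref{gbound}, we find
\[
\begin{aligned}
\iint_{\R^{2n}}\min\{\eta(x),\eta(y)\}\,H\,d_0G(w)\frac{dx\,dy}{|x-y|^{n+sp}}
&\le C\int_{B_{S+2}}|w(x)|^{m-p+1}\big(g(x+h)+g(x)\big)\,dx\\
&\le C\|w\|_{L^m(B_{S+2})}^{m-p+1}\le C|h|^{\alpha(m-p+1)} .
\end{aligned}
\]
The integrand on the left is nonnegative, since $H$ and $d_0G(w)$ both have the
sign of $d_0w$. We let $L\to\infty$ by Fatou's lemma, and apply the inequality
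$\big||a|^{\ell-1}a-|b|^{\ell-1}b\big|\ge2^{1-\ell}|a-b|^\ell$, valid for
$\ell\ge1$, with $\ell=p-1$ and $\ell=m-p+1$. This yields
\[
\int_{B_{S+1}}\int_{B_{S+1}}\frac{|w(x)-w(y)|^m}{|x-y|^{n+sp}}\,dx\,dy
\le C|h|^{\alpha(m-p+1)} .
\]
Now \eqref{gain} follows from \eqref{aver}.

\smallskip\noindent\textbf{Step 3. Conclusion.}
Fix $\alpha_1\in(\beta,\beta_*)$, so that $\varepsilon=sp-\alpha_1(p-1)>0$. If
$s\le\alpha\le\alpha_1$, then \eqref{gain} and (b) show that $P(\alpha,m)$ implies
$P(\min\{\alpha+\varepsilon/m,\alpha_1\},m)$. Hence $P(s,m)$ implies
$P(\alpha_1,m)$. By (c), this in turn implies $P(s,m')$ whenever
$0\le\frac1m-\frac1{m'}\le\frac{\alpha_1-s}n$ and $m'<\infty$. Starting from
$P(s,p)$, we reach $P(\alpha_1,m)$ for any given $m\in[p,\infty)$ in finitely many
steps. Take $m$ so large that $\beta+n/m<\alpha_1$. For fixed $h\in\R^n$ and
$T\ge|h|$,
\[
\|\tau_hv\|_{L^m(B_T)}=T^{\beta+\frac nm}\|\tau_{h/T}v_T\|_{L^m(B_1)}
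\le CT^{\beta+\frac nm-\alpha_1}|h|^{\alpha_1}.
\]
Letting $T\to\infty$ gives $\tau_hv=0$ for every $h$.
\end{proof}

\section{Decay estimate}\label{sec4}

The following lemma is the only place where the small oscillation of $A$ is used.

\begin{lem}\label{decay}
Let $s<\beta<\beta_*$. There are $\delta,c>0$, depending only on
$n,s,p,\Lambda$ and $\beta$, with the following property. Let $u$ be a weak
solution to \eqref{eq}, let $B_r(x)\Subset\Omega$, and let $A$ be
$(\delta,r)$-vanishing at $x$. Then, with $\rho_k=2^{-k}r$, for all $k\ge0$ we
have
\begin{equation}\label{dec}
\rho_k^{-\beta}E(u;B_{\rho_k}(x))\le c\Big(r^{-\beta}E(u;B_r(x))
+\max_{0\le i\le k}\rho_i^{s-\beta}D(f;B_{\rho_i}(x))\Big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{scale}, we may take $x=0$ and $r=1$. Suppose that the lemma is false.
Then for each $j\in\mathbb N$ there are $u_j,f_j,A_j$ which satisfy the hypotheses
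with $\delta=1/j$ and violate \eqref{dec} with $c=j$. Let $k_j$ be the
\emph{first} index at which \eqref{dec} fails.

\smallskip\noindent\textbf{Step 1. Rescaling.}
Put $\lambda_j=E(u_j;B_{\rho_{k_j}})>0$. By \eqref{comp},
\[
jE(u_j;B_1)<2^{k_j\beta}\lambda_j\le c\,2^{k_j(\beta+n)}E(u_j;B_1),
\]
so $k_j\to\infty$. The right-hand side of \eqref{dec} is nondecreasing in $k$.
Hence the choice of $k_j$ gives, for $0\le i\le k_j$,
\[
\rho_i^{-\beta}E(u_j;B_{\rho_i})\le\rho_{k_j}^{-\beta}\lambda_j,\qquad
\rho_i^{s-\beta}D(f_j;B_{\rho_i})\le j^{-1}\rho_{k_j}^{-\beta}\lambda_j .
\]
Let $v_j,\tilde f_j,\tilde A_j$ be obtained from \eqref{scale} with $x_0=0$,
$\rho=\rho_{k_j}$, $\lambda=\lambda_j$, $b=(u_j)_{B_\rho}$ and $b'=0$. Then
$(v_j)_{B_1}=0$ and $N(v_j;B_1)=1$. For $T\in\Dy$ with $T\le2^{k_j}$, we have
\begin{equation}\label{resc}
E(v_j;B_T)\le T^\beta,\qquad D(\tilde f_j;B_T)\le j^{-1}T^{\beta-s},
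\end{equation}
and $\tilde A_j$ is $(1/j,T)$-vanishing at $0$. Summing \eqref{means} over dyadic
radii gives $|(v_j)_{B_T}|\le cT^\beta$. Therefore, for the same $T$,
\begin{equation}\label{growth}
N(v_j;B_T)\le cT^\beta .
\end{equation}

\smallskip\noindent\textbf{Step 2. Compactness.}
Fix $T\in\Dy$. By Lemma~\ref{cacc}, \eqref{resc} and \eqref{growth}, the functions
$v_j$ with $j$ large are bounded in $W^{s,p}(B_T)$. Passing to a diagonal
subsequence, we may assume that $v_j\to v$ in $L^p_{\loc}(\R^n)$ and almost
everywhere. By Fatou's lemma, $v\in W^{s,p}_{\loc}(\R^n)\cap L^{p-1}_{sp}(\R^n)$
and $N(v;B_T)\le cT^\beta$ for all $T\in\Dy$.

Along a further subsequence, $\tilde A_j$ converges almost everywhere on each
$B_T\times B_T$ to a constant $a\in[\Lambda^{-1},\Lambda]$. As these sets are
nested, $a$ does not depend on $T$.

\smallskip\noindent\textbf{Step 3. The limit equation.}
Let $\phi\in W^{s,p}_c(B_S)$ with $S\in\Dy$, and let $T\in\Dy$ with $T\ge2S$. We
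use $\phi$ in \eqref{weak} for $v_j$, with $j$ large. The right-hand side tends to
$0$ by Lemma~\ref{data} and \eqref{resc}. By \eqref{growth}, the part of the
left-hand side outside $B_T\times B_T$ is bounded by
\[
c\int_{B_S}|\phi(x)|\int_{\R^n\setminus B_T}
\frac{|v_j(x)|^{p-1}+|v_j(y)|^{p-1}}{|y|^{n+sp}}\,dy\,dx
\le C_\phi\,T^{\beta(p-1)-sp},
\]
where $C_\phi$ is independent of $j$ and $T$.

On $B_T\times B_T$, the functions $J(d_sv_j)$ are bounded in $L^{p/(p-1)}(\mu)$
and converge almost everywhere to $J(d_sv)$. Hence they converge weakly in this
space. Also, $\tilde A_j\,d_s\phi\to a\,d_s\phi$ strongly in $L^p(\mu)$, by
dominated convergence. We conclude that
\[
\left|a\iint_{B_T\times B_T}J(d_sv)\,d_s\phi\,d\mu\right|
\le C_\phi\,T^{\beta(p-1)-sp}.
\]
Since $\beta(p-1)<sp$, letting $T\to\infty$ shows that $(-\Delta_p)^sv=0$ in
$\R^n$.

\smallskip\noindent\textbf{Step 4. The contradiction.}
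By Lemma~\ref{liouville}, $v$ is constant, and $(v)_{B_1}=0$ forces $v=0$.
Splitting the tail at $\partial B_T$ and using \eqref{growth}, we get
\[
1=N(v_j;B_1)\le C_T\|v_j\|_{L^p(B_T)}+cT^{\beta-\frac{sp}{p-1}}
\]
for $T\in\Dy$ and large $j$. The right-hand side tends to $0$ if we first let
$j\to\infty$ and then $T\to\infty$, which is impossible.
\end{proof}

\section{\texorpdfstring{$L^q$-estimate of $d_su$}{Lq-estimate of dsu}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\beta_*-s=\min\{\frac s{p-1},1-s\}$, we can fix $\gamma$ and $\beta$,
depending only on $s,p,\sigma$, such that
\[
\sigma<\gamma<\beta-s<\beta_*-s .
\]
Let $\delta$ be given by Lemma~\ref{decay} for this $\beta$.

\smallskip\noindent\textbf{Step 1. Normalization.}
The change of variables \eqref{scale} with $\rho=r$ multiplies all terms of
\eqref{goal} by the same factor. We may therefore assume that $x_0=0$, $r=1$ and
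$(u)_{B_2}=(f)_{B_2}=0$, that $A$ is $(\delta,1)$-vanishing at every point of
$B_1$, and that
\[
[u]_{W^{s,p}(B_2)}+\Tail_{s,p}(u;B_2)+[f]_{W^{\sigma,q}(B_2)}
+\Tail_{\frac sp,p}(f;B_2)\le1 .
\]
We have to show that $[u]_{W^{s+\sigma,q}(B_1)}\le c$. Because $u$ and $f$ have
mean zero on $B_2$, Jensen's inequality gives
\begin{equation}\label{norm}
N(u;B_2)+\|f\|_{L^q(B_2)}
+\int_{\R^n}\frac{|f(y)|^{p-1}}{(1+|y|)^{n+s}}\,dy\le c .
\end{equation}
Put $K(t)=\min\{t^{\sigma/2},t^\gamma\}$, and define $\omega(\rho)$ for $\rho>0$ by
\[
\omega(\rho)^q=\rho^{\gamma q}+\iint_{B_2\times B_2}|d_0f|^q\,
K\Big(\frac\rho{|x-y|}\Big)^q\,d\mu .
\]
Then $\omega(\rho)$ is nondecreasing and $\rho^{-\gamma}\omega(\rho)$ is
nonincreasing. Since $\sigma/2<\sigma<\gamma$, we have
$\int_0^\infty\rho^{-\sigma q}K(\rho/\ell)^q\frac{d\rho}\rho=c\,\ell^{-\sigma q}$
for $\ell>0$. By Fubini's theorem,
\begin{equation}\label{omega}
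\int_0^1\rho^{-\sigma q}\omega(\rho)^q\,\frac{d\rho}\rho
\le c+c\,[f]_{W^{\sigma,q}(B_2)}^q\le c .
\end{equation}

\smallskip\noindent\textbf{Step 2. Estimate of the datum.}
We claim that
\begin{equation}\label{Dbound}
\|D(f;B_\rho(\cdot))\|_{L^q(B_1)}\le c\,\omega(\rho)
\qquad\text{for }0<\rho\le\tfrac14 .
\end{equation}
Let $y\in B_{5/4}$. In the definition of $F_\rho(y)$, we treat the regions
$|z|<2\rho$ and $2\rho\le|z|<\frac12$ by H\"older's inequality for the measure
$dz/|z|^n$, taking $|\tau_zf(y)|K(\rho/|z|)$ as the factor in $L^q$. The other
factor is at most
\[
c\,(|z|/\rho)^{\sigma/2}\ \text{ on }\{|z|<2\rho\},\qquad
(\rho/|z|)^{\frac s{p-1}-\gamma}\ \text{ on }\{|z|\ge2\rho\}.
\]
Both exponents are positive. So these functions lie in every $L^m(dz/|z|^n)$,
$0<m\le\infty$, with norms independent of $\rho$. By \eqref{norm}, the remaining
region $|z|\ge\frac12$ contributes at most
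$c\rho^{s/(p-1)}(1+|f(y)|)\le c\rho^\gamma(1+|f(y)|)$. Altogether,
\[
F_\rho(y)^q\le c\int_{|z|<1/2}|\tau_zf(y)|^qK\Big(\frac\rho{|z|}\Big)^q
\frac{dz}{|z|^n}+c\rho^{\gamma q}\big(1+|f(y)|^q\big).
\]
Integrating in $y$ gives $\|F_\rho\|_{L^q(B_{5/4})}\le c\,\omega(\rho)$. As
$q\ge p$, Jensen's inequality and Fubini's theorem now yield \eqref{Dbound}:
\[
\int_{B_1}D(f;B_\rho(x))^q\,dx\le\int_{B_1}\fint_{B_\rho(x)}F_\rho^q\,dy\,dx
\le\int_{B_{5/4}}F_\rho^q\,dy\le c\,\omega(\rho)^q .
\]

\smallskip\noindent\textbf{Step 3. Estimate of the excess.}
For $x\in B_1$ and $k\ge0$, set
\[
\rho_k=2^{-k-2},\qquad E_k(x)=E(u;B_{\rho_k}(x)),\qquad
\Sigma_k(x)=\sum_{i\ge k}E_i(x).
\]
By \eqref{comp} and \eqref{norm}, $E_0\le c$ on $B_1$. We apply Lemma~\ref{decay}
on $B_{1/4}(x)$, bound the maximum by the sum, and take the $L^q$ norm in $x$.
Using \eqref{Dbound} and
$\omega(\rho_i)\le(\rho_i/\rho_k)^\gamma\omega(\rho_k)$ for $i\le k$, we obtain
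\[
\|E_k\|_{L^q(B_1)}
\le c\rho_k^\beta+c\rho_k^s\,\omega(\rho_k)\sum_{i=0}^k
\Big(\frac{\rho_k}{\rho_i}\Big)^{\beta-s-\gamma}
\le c\rho_k^s\,\omega(\rho_k).
\]
The last inequality holds because $\beta>s+\gamma$ and
$\rho_k^\gamma\le\omega(\rho_k)$. Since $\omega$ is nondecreasing and $s>0$, it
follows that
\begin{equation}\label{Sbound}
\|\Sigma_k\|_{L^q(B_1)}\le c\rho_k^s\,\omega(\rho_k).
\end{equation}

\smallskip\noindent\textbf{Step 4. Conclusion.}
At a Lebesgue point $x\in B_1$ of $u$, \eqref{means} gives
$|u(x)-(u)_{B_{\rho_k}(x)}|\le2^n\Sigma_k(x)$. Taking $k=0$ and using \eqref{norm}
and \eqref{Sbound}, we see that $\|u\|_{L^q(B_1)}\le c$. Hence the pairs with
$|x-y|>\rho_1$ contribute at most $c$ to $[u]_{W^{s+\sigma,q}(B_1)}^q$.

If $x,y\in B_1$ are Lebesgue points with $|x-y|\le\rho_{k+1}$, then
$B_{\rho_{k+1}}(y)\subset B_{\rho_k}(x)$. One more use of \eqref{means} gives
\[
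|u(x)-u(y)|\le c\big(\Sigma_k(x)+\Sigma_k(y)\big).
\]
We use this on each shell $\rho_{k+2}<|x-y|\le\rho_{k+1}$. By \eqref{Sbound}, the
monotonicity of $\omega$ and \eqref{omega},
\[
[u]_{W^{s+\sigma,q}(B_1)}^q
\le c+c\sum_{k\ge0}\rho_k^{-(s+\sigma)q}\|\Sigma_k\|_{L^q(B_1)}^q
\le c+c\sum_{k\ge0}\rho_k^{-\sigma q}\omega(\rho_k)^q\le c .
\]
This proves \eqref{goal}.

We have shown that every point of $\Omega$ is the centre of a ball $B$ with
$u\in W^{s+\sigma,q}(B)$. In particular, $u\in L^q_{\loc}(\Omega)$. A compact
subset of $\Omega\times\Omega$ is covered by finitely many products $B\times B$ of
such balls, together with a compact subset that avoids the diagonal, where the
kernel is bounded. Therefore
$d_su\in L^q_{\loc}\big(\Omega\times\Omega;\frac{dx\,dy}{|x-y|^{n+\sigma q}}\big)$.
\end{proof}

\end{document}
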